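\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}

\begin{document}
\baselineskip=15pt

\title[Semistable bundles and smooth curves]{On principal bundles
semistable over\\[5pt] every smooth curve of a projective manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J60, 32L05, 14H60}

\keywords{Principal bundle, semistability, smooth curve, numerical
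effectiveness}


\begin{abstract}

Let $E_G$ be a principal bundle with reductive structure group over a
connected complex projective manifold $M$. By a theorem of Biswas and
Bruzzo, $E_G$ is semistable with $c_2(\ad(E_G))=0$ exactly when its
pullback by every map from a compact Riemann surface is semistable. We
determine the manifolds for which it is enough to restrict $E_G$ to the
smooth curves contained in $M$. If $\dim M\geq 3$, these curves always
suffice, and only the reductions to one parabolic subgroup have to be
tested, against one character. Smooth curves also detect the above
property on ruled surfaces. On the other hand, every surface of
nonnegative Kodaira dimension carries a stable vector bundle with trivial
determinant and positive second Chern class whose restriction to every
smooth curve is semistable.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected nonabelian reductive linear algebraic group over
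$\mathbb C$, with center $Z(G)$. Choose a parabolic subgroup $P\subset G$
whose image in each simple factor of $G/Z(G)$ is proper, and a character
$\chi$ of $P/Z(G)$ which is antidominant and nontrivial on each of these
images.

Let $M$ be a connected complex projective manifold with a very ample line
bundle $\xi$. For a holomorphic principal $G$--bundle $E_G$ over $M$ we
consider the condition
\begin{equation}\label{star}
E_G\ \text{ is semistable, and }\
c_2(\ad(E_G))=0\ \text{ in }\ H^4(M,\,{\mathbb Q})\, .\tag{$*$}
\end{equation}
Biswas and Bruzzo proved that \eqref{star} holds if and only if the line
bundle $L_\chi$ over $E_G/P$ given by $\chi$ is numerically effective
(nef for short), and also if and only if $\psi^*E_G$ is semistable for
every holomorphic map $\psi$ from a compact connected Riemann surface to
$M$ \cite[Theorem 4.3]{BB1}.

The introduction of \cite{BB1} asks which bundles are semistable on every
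smooth curve in $M$. The answer given there involves all the maps $\psi$,
whose images have arbitrary singularities. Our purpose is to find out when
the singular curves can be left out. Throughout, a \textit{smooth curve}
in $M$ is a connected closed submanifold of dimension one.

Our first result is the following (see Theorem \ref{thm.high}):

\begin{theorem}\label{thm.A}
If $\dim M\geq 3$, the following statements are equivalent:
\begin{enumerate}
\item The $G$--bundle $E_G$ satisfies \eqref{star}.
\item The restriction $E_G\vert_C$ is semistable for every smooth curve
$C\subset M$.
\item For every smooth curve $C\subset M$, and every reduction
$E_P\subset E_G\vert_C$ to $P$, the associated line bundle $E_P(\chi)$ has
nonnegative degree.
\end{enumerate}
\end{theorem}

When \eqref{star} fails we obtain a Zariski dense set of smooth curves on
which the instability grows linearly with the degree of the curve.

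The hypothesis on the dimension cannot be dropped, and the exceptions can
be listed completely (see Theorem \ref{thm.class}):

\begin{theorem}\label{thm.B}
The following conditions on $M$ are equivalent:
\begin{enumerate}
\item For every $G$, a principal $G$--bundle over $M$ satisfies
\eqref{star} as soon as it is semistable on every smooth curve in $M$.
\item The manifold $M$ is not a surface of nonnegative Kodaira dimension.
\end{enumerate}
More precisely, over every surface of nonnegative Kodaira dimension there
is a stable vector bundle $E$, with trivial determinant and $c_2(E)>0$,
which is semistable on every smooth curve.
\end{theorem}

The rank of $E$ is large and depends on the surface; we do not determine
the smallest possible rank. On suitable K3 surfaces the criterion fails
for every $G$ (Remark \ref{rem.K3}).

For vector bundles, the theorem of \cite{BB1} goes back to Miyaoka
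\cite{Mi} over curves, and to Nakayama \cite{Na} and Bruzzo and
Hern\'andez Ruip\'erez \cite{BH} in higher dimension. There are now
versions for K\"ahler and Fujiki manifolds \cite{BB2}, \cite{Bi} and in
positive characteristic \cite{FL}, while the version for Higgs bundles is
false \cite{Hu}. The closest earlier result to Theorem \ref{thm.A} is due
to H\"oring and Peternell \cite{HP}: the curves contained in a countable
union of proper subvarieties can be ignored. We use this result. Criteria
by pseudoeffectivity, under additional stability or holonomy assumptions,
are given in \cite{HP} and \cite{La}. None of these statements restricts
the singularities of the test curves. The approximation of movable classes
by smooth curves is studied by Wu \cite{Wu}. Our problem is different,
because $L_\chi$ can be pseudoeffective without being nef, and because a
smooth curve in $E_G/P$ may have a singular image in $M$.

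Concerning Theorem \ref{thm.B}, Bogomolov's restriction theorem
\cite[Theorem 7.3.5]{HL} yields examples on special surfaces, in which all
curves are large compared with the discriminant of some stable bundle.
Biswas and Gurjar \cite{BG} gave a surface with a vector bundle that has a
connection on every smooth curve but not on the surface. An arbitrary
surface may contain infinitely many families of curves of small
self--intersection, and these cause the main difficulty. We show that
their destabilizing effect decreases by a definite amount each time a
direct sum of many generic bundles is deformed. Our argument also uses two
classical techniques: the smoothing of torsionfree sheaves \cite{Gi},
\cite{Ar}, and the application of Bogomolov's instability theorem \cite{Bo}
to an elementary transformation, as in the restriction theorem.

Theorem \ref{thm.A} is proved in Section \ref{s.high}. Section \ref{s.div}
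contains some lemmas on sheaves over a divisor. The bundles of Theorem
\ref{thm.B} are constructed in Section \ref{s.con}, their restrictions are
studied in Section \ref{s.res}, and the proof is completed in Section
\ref{s.surf}.

\section{Criterion for semistability in dimension at least
three}\label{s.high}

We will use the language of generic points. The letters $k\subset k'$
denote countable algebraically closed subfields of $\mathbb C$. If $x$ is
a complex point of a scheme defined over $k$, then $k(x)$ is the
\textit{algebraic closure} of the field generated over $k$ by the
coordinates of $x$, and $\td(x/k)$ is its transcendence degree over $k$.
The \textit{locus} of $x$ is the smallest closed subset defined over $k$
that contains $x$. It is irreducible of dimension $\td(x/k)$, and its
points are the \textit{specializations} of $x$ over $k$. A point of an
irreducible variety is \textit{generic over $k$} if its locus is the whole
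variety.

Subschemes, quotient sheaves and line bundles are regarded as points of
Hilbert, Quot and Picard schemes, whose components are projective over the
base. So if $y$ is an object of this kind, every specialization $x_0$ of
$x$ extends to a specialization $(x_0,y_0)$ of $(x,y)$. By the
semicontinuity of fiber dimension, $y_0$ can be chosen so that
\begin{equation}\label{e.ext}
\td(y_0/k(x_0))\,\geq\,\td(y/k(x))\, .
\end{equation}

The smooth curves in Theorem \ref{thm.high} will come from the next lemma.

\begin{lemma}\label{lem.bertini}
Assume that $\dim M\geq 3$. Let $T$ be a normal projective variety of
dimension $N$, and $f\colon T\longrightarrow M$ a surjective morphism that
maps no prime divisor to a point. Let $U\subset T$ be an open subset whose
complement has codimension at least two, and $A$ a very ample line bundle
on $T$. Then the intersection $\Gamma$ of $N-1$ general members of $|A|$
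is a smooth connected curve contained in $U$, and $f\vert_\Gamma$ is an
embedding.
\end{lemma}

\begin{proof}
Take a reduced divisor $\Delta\subset T$ outside which $f$ is smooth. As
$f$ is nonconstant on each component of $\Delta$, after removing from $U$
a closed subset of codimension at least two we may assume that $U$ is
smooth and that $df$ vanishes nowhere on $U$. By Bertini's theorem,
$\Gamma$ is a smooth connected curve in $U$.

The fibers of $f\vert_{T\setminus\Delta}$ have dimension at most $N-3$,
and those of $f\vert_\Delta$ have dimension at most $N-2$. Hence the pairs
of points of $U$ with the same image form a set of dimension at most
$$
\max\{N+(N-3)\, ,\ (N-1)+(N-2)\}\,=\,2N-3\, .
$$
The tangent directions of $U$ killed by $df$ form a set of dimension at
most $2N-4$ over $U\setminus\Delta$, and at most $(N-1)+(N-2)$ over
$\Delta$. Thus the subschemes of length two of $U$ lying in fibers of $f$
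depend on at most $2N-3$ parameters. Containing a given subscheme of
length two imposes $2N-2$ conditions on the $N-1$ divisors. So a general
$\Gamma$ contains none of these subschemes, which means that
$f\vert_\Gamma$ is injective and unramified.
\end{proof}

A vector bundle $V$ over a projective manifold is \textit{almost nef} if
it is nef on every irreducible curve that is not contained in a certain
countable union of proper subvarieties. The result of H\"oring and
Peternell that we need says: \textit{an almost nef vector bundle $V$ with
numerically trivial first Chern class is numerically flat}, that is, $V$
and $V^*$ are nef (\cite[Theorem 1.8]{HP}; for this formulation see
\cite[Theorem 4.4]{LOY}).

\begin{theorem}\label{thm.high}
Assume that $n=\dim M\geq 3$ and that $E_G$ does not satisfy \eqref{star}.
Then there is an $\epsilon>0$ with the following property. For every
proper Zariski closed subset $W\subset M$ there are smooth curves
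$C\subset M$ of arbitrarily large degree, not contained in $W$, with
reductions $E_P\subset E_G\vert_C$ such that
$$
\deg E_P(\chi)\,\leq\,-\epsilon\,(\xi\cdot C)\, .
$$
In particular, the three statements in Theorem \ref{thm.A} are equivalent.
\end{theorem}

\begin{proof}
In Theorem \ref{thm.A}, (1) implies (2) by \cite[Theorem 4.3]{BB1}, and
(2) implies (3) by the definition of semistability. So the last assertion
follows from the first.

Choose $k$ such that $M$, $\xi$, $P\subset G$ and $E_G$ are defined over
$k$. Set $V=\ad(E_G)$; this bundle is self--dual, so $c_1(V)$ is
numerically trivial. Let $S\subset M$ be the intersection of $n-2$ members
of $|\xi|$ which are jointly generic over $k$. Then $S$ is a smooth
connected surface. It contains no point defined over $k$, and it lies in
no proper closed subset of $M$ defined over $k$.

Suppose that $V\vert_S$ is almost nef. Then it is numerically flat, hence
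semistable with $c_2(V\vert_S)=0$ \cite[Theorem 1.18, Corollary
1.19]{DPS}. The Harder--Narasimhan filtration of $V$ is defined over $k$,
so a term of positive degree would restrict to a subsheaf of $V\vert_S$ of
positive degree. Therefore $V$ is semistable, and
$c_2(V)\cdot\xi^{n-2}=0$. Such a bundle has vanishing rational Chern
classes \cite[Theorem 2]{Si}, and the semistability of $V$ is equivalent
to that of $E_G$ \cite[Proposition 2.10]{AB}. This gives \eqref{star},
contrary to the hypothesis.

Only countably many curves are defined over $k(S)$. Consequently, there is
an irreducible curve $Y_0\subset S$, not defined over $k(S)$, on which $V$
is not nef. Note that $Y_0$ lies in no proper closed subset of $M$ defined
over $k$, as it would be a component of the intersection of that subset
with $S$. The pullback of $E_G$ to the normalization of $Y_0$ is not
semistable. Applying \cite[Theorem 4.3]{BB1} to this pullback, we find an
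irreducible curve $Y\subset E_G/P$ such that
\begin{equation}\label{e.Y}
\phi(Y)\,=\,Y_0\qquad\text{and}\qquad L_\chi\cdot Y\,<\,0\, ,
\end{equation}
where $\phi\colon E_G/P\longrightarrow M$ is the projection; here we use
that $L_\chi$ is nef on the fibers of $\phi$.

Let $B$ be the locus of $Y$ over $k$ in the Hilbert scheme of $E_G/P$. The
universal curve over $B$ is an irreducible variety; let $T'$ be its
normalization, and $\tau\colon T'\longrightarrow E_G/P$ the evaluation
map. Consider the Stein factorization
$$
T'\,\longrightarrow\,T\,\stackrel{(f,\,b)}{\longrightarrow}\,M\times B
$$
of the natural map. The first arrow is birational, the second is finite,
and $N:=\dim T=\dim B+1$. The image of $f$ is defined over $k$ and
contains $Y_0$, so $f$ is surjective.

We claim that $f$ maps no prime divisor to a point. The points $x\in M$
with $\dim f^{-1}(x)=N-1$ form a finite set defined over $k$, so each of
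them is defined over $k$. For such a point, $f^{-1}(x)$ is finite over $B$
and of the same dimension as $B$. Hence it maps onto $B$, and
$x\in\phi(Y)\subset S$. But $S$ has no point defined over $k$. This proves
the claim.

Let $\eta$ be an ample line bundle on $B$. The class
$A_s=f^*\xi+s\,b^*\eta$ is ample for every integer $s\geq 1$. For any line
bundle $L$ on $E_G/P$ we have, computing on $T'$,
$$
\tau^*L\cdot A_s^{N-1}\,=\,s^{N-1}\,(\eta^{N-1})\,(L\cdot Y)+O(s^{N-2})\, .
$$
By Eq. \eqref{e.Y} we can fix $s$ such that
$$
\epsilon\,:=\,-\frac{\tau^*L_\chi\cdot A_s^{N-1}}
{f^*\xi\cdot A_s^{N-1}}\,>\,0\, .
$$
Apply Lemma \ref{lem.bertini} to a large multiple of $A_s$, taking for $U$
the open subset over which $T'\longrightarrow T$ is an isomorphism. We get
a smooth curve $C=f(\Gamma)\cong\Gamma$ of arbitrarily large degree, not
contained in $W$. The map $\tau\vert_\Gamma$ is a section of $E_G/P$ over
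$C$, and the corresponding reduction has
$\deg E_P(\chi)=-\epsilon\,(\xi\cdot C)$.
\end{proof}

Taking $G={\rm GL}(r,{\mathbb C})$ and a maximal parabolic subgroup we
obtain:

\begin{corollary}
Let $E$ be a vector bundle of rank $r$ over $M$, where $\dim M\geq 3$, and
fix $j$ with $0<j<r$. Then $E$ is semistable with $c_2(\End(E))=0$ if and
only if, for every smooth curve $C\subset M$, no subbundle of rank $j$ of
$E\vert_C$ has slope greater than that of $E\vert_C$.
\end{corollary}

\section{Restriction of sheaves to a divisor}\label{s.div}

Let $S$ be a smooth projective surface defined over $k$, with canonical
divisor $K$. From now on $\chi$ stands for the Euler characteristic. Since
smooth curves specialize to singular ones, we need a measure of
instability on any effective divisor $C\neq 0$. For a coherent
$\cO_C$--module $Q$ set
$$
d(Q)\,:=\,\chi(Q)+\tfrac12(K+C)\cdot c_1(Q)\,=\,
\ch_2(Q)+\tfrac12\,C\cdot c_1(Q)\,\in\,\tfrac12{\mathbb Z}\, ,
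$$
the Chern classes being taken on $S$. This number is additive in exact
sequences, constant under specialization of $(C,Q)$, and positive for
nonzero sheaves of finite length. If $C$ is a smooth curve, it is the
usual degree. As $C$ is Gorenstein, the functor
$F\longmapsto F^\vee:={\mathcal H}om(F,\cO_C)$ is exact on pure
one--dimensional $\cO_C$--modules. It preserves $c_1$, and Serre duality
gives $d(F^\vee)=-d(F)$.

We call $Q$ \textit{semistable} if $d(Q)=0$ and $d(F)\leq 0$ for all
$F\subset Q$. The semistable modules form an abelian category whose
objects have finite length. Its simple objects are called \textit{stable}.

Let $E$ be a torsionfree sheaf on $S$ with trivial determinant. Then
$E\vert_C=E/E(-C)$ satisfies $d(E\vert_C)=0$. We define
$$
e(E,C)\,:=\,\max\{d(F)\,\mid\,F\subset E\vert_C\}\,\geq\,0\, ;
$$
the maximum exists because the Euler characteristics of the subsheaves of
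a one--dimensional sheaf are bounded above. Thus $e(E,C)=0$ if and only if
$E\vert_C$ is semistable. A subsheaf attaining the maximum will be called
\textit{extremal}.

If $C^2>0$, the Hodge index theorem gives, for every divisor $A$,
\begin{equation}\label{e.hodge}
A\cdot(C-A)\,\geq\,(A\cdot C)\Big(1-\frac{A\cdot C}{C^2}\Big)\, .
\end{equation}

\begin{lemma}\label{lem.ideal}
Let $Z\subset S$ be a finite set, possibly empty, and $Q$ a quotient of
$I_Z\vert_C$. There is a divisor $A$, with $0\leq A\leq C$, such that
$$
c_1(Q)\,=\,A\qquad\text{and}\qquad
d(Q)\,\geq\,\tfrac12A\cdot(C-A)-\#(Z\cap A)\, .
$$
If $C$ is nef or is a smooth curve, then $A\cdot(C-A)\geq 0$ for all
$0\leq A\leq C$, and $\cO_C$ is semistable. If $C$ is nef with $C^2>0$, or
is a smooth curve, then $\cO_C$ is stable.
\end{lemma}

\begin{proof}
The kernel of $I_Z\longrightarrow Q$ has the form $I_W(-A)$, where
$0\leq A\leq C$ and $W$ is a finite subscheme containing $Z\setminus A$.
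Hence
$$
d(Q)\,=\,\tfrac12A\cdot(C-A)+{\rm length}(W)-\#Z\, .
$$
Let $C$ be nef and $A\neq 0,\,C$. If $C^2=0$, then $A\cdot C=0$, so
$A^2\leq 0$. If $C^2>0$, then $A\cdot(C-A)>0$. Indeed, this follows from
Eq. \eqref{e.hodge} unless $A$ or $C-A$ is orthogonal to $C$, and in that
case this divisor has negative square. The remaining assertions follow by
taking $Z=\emptyset$.
\end{proof}

\begin{lemma}\label{lem.extr}
Let $E$ be a vector bundle with trivial determinant.
\begin{enumerate}
\item There are a smallest extremal subsheaf $F^-$ and a largest one
$F^+$. The sheaf $F^+/F^-$ is semistable, and its subobjects correspond to
the extremal subsheaves.
\item If $F$ is extremal, then $Q=E\vert_C/F$ is pure, and
$$
\Hom(F,Q)\,=\,\Hom(F/F^-,\,F^+/F)\, .
$$
\item For a direct sum of such bundles, $e$ is the sum, and $F^\pm$ is the
direct sum, of the corresponding objects for the summands.
\item If $C$ is nef, then $H^0(E\vert_C/F^+)=0=H^0((F^-)^\vee)$.
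\end{enumerate}
\end{lemma}

\begin{proof}
Since $d(F+F')+d(F\cap F')=d(F)+d(F')$, sums and intersections of extremal
subsheaves are extremal. The quotient by an extremal subsheaf has no
nonzero subsheaf of finite length, by maximality. Hence the multiplicity
increases strictly along a chain of extremal subsheaves, and (1) follows.

If $F$ is extremal, its quotients have $d\geq 0$, while the subsheaves of
$Q$ have $d\leq 0$. So the image of a homomorphism $F\longrightarrow Q$
has $d=0$. Its kernel, and the inverse image in $E\vert_C$ of its image,
are then extremal. This proves (2). For (3), use the equality
$d(F)=d(F\cap E_1\vert_C)+d({\rm pr}_2(F))$ for
$F\subset(E_1\oplus E_2)\vert_C$, and the symmetric one.

Finally, nonzero subsheaves of $E\vert_C/F^+$ have $d<0$, and nonzero
quotients of $F^-$ have $d>0$. So (4) follows from the semistability of
$\cO_C$.
\end{proof}

A flat family of torsionfree sheaves with trivial determinant,
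parametrized by a quasiprojective scheme $R$ over $k$, will be called
\textit{complete} if at each point $E\in R$ the Kodaira--Spencer map
$T_ER\longrightarrow\Ext^1(E,E)_0$ is surjective, and $R$ is cut out by at
most $\dim\Ext^2(E,E)_0$ equations in a smooth germ of dimension
$\dim T_ER$. The subscript denotes the traceless part, and we use the same
letter for a point and its sheaf. Any bounded set of such sheaves, with
fixed rank and $c_2$, occurs in a complete family given by a locally
closed subscheme of a Quot scheme \cite[Sections 2.2, 2.A and 4.5]{HL}.

\begin{lemma}\label{lem.basic}
Let $E$ be generic over $k$ in an irreducible component of a complete
family $R$. Let $C$ be an effective divisor and $Q$ a quotient of
$E\vert_C$. Let $(E_0,C_0,Q_0)$ be a specialization of $(E,C,Q)$ over $k$,
with $E_0$ locally free along $C_0$, and write
$Q_0=E_0\vert_{C_0}/F_0$. Then the natural map
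$$
\omega\,\colon\,\Ext^1(E_0,E_0)_0\,\longrightarrow\,\Ext^1_{C_0}(F_0,Q_0)
$$
satisfies the inequality
$$
\rank(\omega)\,\leq\,\td(C/k)+\dim\Hom(F_0,Q_0)+\dim\Ext^2(E_0,E_0)_0\, .
$$
\end{lemma}

\begin{proof}
The locus of $(E,C,Q)$ dominates a component of $R$ through $E_0$, so its
dimension is at least $\dim T_{E_0}R-\dim\Ext^2(E_0,E_0)_0$. Each
component of its fiber over $C_0$ has codimension at most $\td(C/k)$ in
it. This fiber lies in the relative Quot scheme, over $R$, of the family
restricted to $R\times C_0$. By \cite[Proposition 2.2.7]{HL}, the tangent
space of that scheme at $(E_0,Q_0)$ has dimension
$$
\dim\Hom(F_0,Q_0)+\dim T_{E_0}R-\rank(\omega)\, .
$$
Comparing the two estimates gives the lemma.
\end{proof}

\section{Construction of vector bundles over a surface}\label{s.con}

In this section and the next, $S$ has nonnegative Kodaira dimension. Let
$S\longrightarrow S_0$ be the morphism to its minimal model. Put
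$q=h^1(\cO_S)$, $p_g=h^0(K)$, and
$$
p=\max_{\alpha\in\Pic^0(S)}h^0(K+\alpha)\, ,\quad g_0=p+2\, ,\quad
h=p+(q+1)g_0\, ,\quad\delta=2(h+q+1)\, .
$$
These numbers are the same for $S$ and $S_0$.

A line bundle $L$ will be called \textit{small} if $h^0(L+\alpha)\leq h$
for all $\alpha\in\Pic^0(S)$. The bundles $\cO_S$ and $K$ are small. By
adjunction so is $K+\Sigma$, if $\Sigma$ is a disjoint union of at most
$q+1$ smooth curves of genus less than $g_0$. The effective divisors in a
small algebraic equivalence class depend on fewer than $h+q$ parameters.
Hence \textit{a nonzero section of a small line bundle cannot vanish at
$h+q$ points which are jointly generic over $k$}.

A \textit{standard sheaf} over $k'$ is a direct sum
$I_{Z_1}\oplus\cdots\oplus I_{Z_r}$, where each $Z_i$ consists of $\delta$
points, and the $r\delta$ points are jointly generic over $k'$.

We now define irreducible varieties $R_m$ over $k$, for $m\geq 0$, which
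parametrize torsionfree sheaves on $S_0$ of rank $2^m$ with trivial
determinant and $c_2=2^m\delta$. Let $R_0$ parametrize the ideal sheaves
of $\delta$ distinct points. Given $R_{m-1}$, consider the pairs
$(E_1,E_2)\in R_{m-1}^2$ with $\Hom(E_2,E_1)=\Ext^2(E_2,E_1)=0$. They form
an open subset, which contains the pairs of standard sheaves whose sum is
standard. The extensions
\begin{equation}\label{e.extension}
0\,\longrightarrow\,E_1\,\longrightarrow\,E\,\longrightarrow\,E_2
\,\longrightarrow\,0
\end{equation}
for these pairs are parametrized by a vector bundle over that open subset,
so they form an irreducible family. Take a complete family, in a Quot
scheme, containing all extensions of two members of $R_{m-1}$. Let $R_m$
be an irreducible component of it that contains the above irreducible
family. By continuity and induction, $R_m$ contains every direct sum of
$2^{m-l}$ members of $R_l$, for $l<m$. In particular, a member of $R_m$
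generic over $k'$ specializes over $k'$ to all these sums, and to the
standard sheaves.

We discard the sheaves that are not locally free at the points blown up by
$S\longrightarrow S_0$, and pull the others back to $S$. This changes
neither the Ext groups nor the completeness of the families. All the
arguments below take place on $S$. ``Generic'' with no field mentioned
means generic over $k$.

\begin{lemma}\label{lem.generic}
Let $(E,E')$ be generic in $R_m^2$, and let $L$ be any small line bundle.
\begin{enumerate}
\item $\Hom(E,E'\otimes L)=0$.
\item $\Hom(E,E\otimes L)=H^0(L)\cdot{\rm Id}_E$.
\item If $m\geq 1$, then $E$ is locally free, and $H^2(E)=H^2(E^*)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A specialization of a small line bundle is small. Specialize $E\oplus E'$
to a standard sheaf. Since
$\Hom(I_Z,I_{Z'}\otimes L)=H^0(I_{Z'}\otimes L)=0$ for distinct summands,
(1) follows by semicontinuity.

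For a standard sheaf $I_Z\oplus I_{Z'}$, divide $Z$ into halves $Z^1$ and
$Z^2$, and set
$$
\cN\,=\,\{(a,b)\in\cO_S^{\oplus 2}\,\mid\,a\vert_{Z^1}=0,\
(a-b)\vert_{Z^2}=0,\ b\vert_{Z'}=0\}\, .
$$
This is an extension of $I_{Z'}$ by $I_Z$. A pair of sections of a small
line bundle that satisfies the conditions on $Z^1$ and $Z^2$ is zero.

Statement (2) is clear for $m=0$; we proceed by induction. By the
semicontinuity of the traceless part, it suffices to treat a generic
extension $E$ as in Eq. \eqref{e.extension}. By (1), a homomorphism
$E\longrightarrow E\otimes L$ sends $E_1$ into $E_1\otimes L$. By
induction it vanishes on $E_1$ after subtracting a section of $L$, and
then it lies in $\Hom(E_2,E\otimes L)$. This group is zero, as one sees by
specializing the extension to a direct sum of extensions of the form
$\cN$.

Next let $m=1$, and put $c=2\delta$. Let $\cN'\supset\cN$ be obtained by
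omitting the condition at one of the $c$ points. A homomorphism
$\cN'\longrightarrow\cN'\otimes L$ is a matrix of sections of $L$ which
preserves each of three constant lines at $h+q$ generic points. So it
preserves these lines everywhere, and it is a scalar. The same holds for
$\cN$. Hence $\cN$ and $\cN'$ are simple and have $\Ext^2_0=0$. They are
smooth points of the moduli spaces of simple sheaves with trivial
determinant \cite{AK}, \cite{Ar}, whose dimensions there are
$\nu:=4c-3\chi(\cO_S)$ and $\nu-4$. By completeness, the moduli point of
$E$ has transcendence degree $\nu$ over $k$.

Suppose that $E$ is not locally free. Then there is a nonsplit extension
$\widetilde E$ of a skyscraper sheaf ${\mathbb C}_x$ by $E$. The point $x$
and the extension class, up to scalars, vary in a scheme projective over
$R_1$. So when $E$ specializes to $\cN$, the sheaf $\widetilde E$
specializes to a nonsplit extension, which must be one of the $\cN'$.
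Hence the moduli point of $\widetilde E$ has transcendence degree at most
$\nu-4$. Also, the fibers of $\widetilde E$ have dimension at most three,
so $\dim{\mathbb P}(\widetilde E)=3$. As $E$ is determined by
$\widetilde E$ and a point of ${\mathbb P}(\widetilde E)$, we get
$\nu\leq\nu-1$. Therefore $E$ is locally free.

For any $m\geq 1$, the sheaf $E$ specializes to a direct sum of generic
members of $R_1$, so it is locally free. These summands are self--dual.
Hence $E^*$ specializes to the same direct sum, which in turn specializes
to a standard sheaf. It follows that
$H^0(E\otimes K)=H^0(E^*\otimes K)=0$, and (3) follows by Serre duality.
\end{proof}

In the next three lemmas $m\geq 1$ and $r=2^m$.

\begin{lemma}\label{lem.spec}
Let $E\in R_m$ be generic, $C$ an effective divisor, and $Q$ a quotient of
$E\vert_C$. There are a standard sheaf $\bigoplus I_{Z_i}$ over $k$, a
specialization $C'$ of $C$, and divisors $0\leq A_i\leq C'$, such that
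$$
c_1(Q)\,\equiv\,\sum_{i=1}^rA_i\qquad\text{and}\qquad
d(Q)\,\geq\,\sum_{i=1}^r\Big(\tfrac12A_i\cdot(C-A_i)-\#(Z_i\cap A_i)\Big)\, .
$$
If $C$ is nef or is a smooth curve, then $e(E,C)\leq r\delta$; if moreover
$E$ is generic over $k(C)$, then $e(E,C)=0$.
\end{lemma}

\begin{proof}
Specialize $(E,C,Q)$ to $(\bigoplus I_{Z_i},C',Q')$. The sheaf $Q'$ has a
filtration whose successive quotients are quotients of the
$I_{Z_i}\vert_{C'}$. Now apply Lemma \ref{lem.ideal}. If $E$ is generic
over $k(C)$, specialize over that field; then $C'=C$ and the $Z_i$ do not
meet $C$.
\end{proof}

\begin{lemma}\label{lem.stable}
Let $C$ be a nef effective divisor defined over $k'$, of arithmetic genus
$g\geq g_0$, such that $\cO_C$ is stable. If $E\in R_m$ is generic over
$k'$, then $E\vert_C$ is stable, and it is not isomorphic to a sheaf
defined over $k'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.spec}, $E\vert_C$ is semistable. Suppose that it has a
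proper nonzero quotient $Q$ with $d(Q)=0$. Specialize $E$ over $k'$ to a
standard sheaf $E_0=\bigoplus I_{Z_i}$. Then
$E_0\vert_C=\cO_C^{\oplus r}$. As $\cO_C$ is stable, the kernel of the
specialized quotient is $F_0=W\otimes\cO_C$, where
$W\subset{\mathbb C}^r$ is a subspace of dimension $j$ with $0<j<r$. We
have
$$
\dim\Hom(F_0,Q_0)\,=\,j(r-j)\, ,\qquad
\dim\Ext^2(E_0,E_0)_0\,=\,(r-1)p_g\, .
$$

For $a\neq b$, the cokernel of the restriction map
$\Ext^1(I_{Z_a},I_{Z_b})\longrightarrow H^1(\cO_C)$ injects into
$$
\Ext^2(I_{Z_a},I_{Z_b}(-C))\,=\,H^0(I_{Z_a}(K+C))^*\, .
$$
Since $h^0(K+C)\leq p_g+g$ and $Z_a$ is generic, this space has dimension
at most $\max\{0,\,p_g+g-\delta\}$. So the restriction map has rank at
least $\min\{g,\,\delta-p_g\}\geq g_0$. Order the coordinates so that $W$
projects isomorphically onto the first $j$ of them. The off--diagonal
block $\Hom({\mathbb C}^j,{\mathbb C}^{r-j})$ then maps isomorphically
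onto $\Hom(W,{\mathbb C}^r/W)$. Hence $\rank(\omega)\geq j(r-j)g_0$, and
Lemma \ref{lem.basic}, applied over $k'$, gives
$j(r-j)(g_0-1)\leq(r-1)p_g$. This is false because $g_0-1>p_g$. Thus
$E\vert_C$ is stable.

If $E\vert_C$ were isomorphic to a sheaf $F$ defined over $k'$, then
$\Hom(F,\cO_C^{\oplus r})\neq 0$ by semicontinuity. As $F$ and $\cO_C$ are
stable, this forces $F\cong\cO_C$, which is impossible since $r\geq 2$.
\end{proof}

\begin{lemma}\label{lem.rank}
Let $V\longrightarrow Q$ be a surjection defined over $k'$, where $V$ is a
vector bundle on $S$ with $H^2(V)=0$, and $Q$ is a one--dimensional sheaf
with $H^0(Q)=0$ and $\chi(Q)<0$. Let $E$ be a member of $R_m$ generic over
$k'$, or the dual of such a member. Then the map
$$
H^1(E^*\otimes V)\,\longrightarrow\,H^1(E^*\otimes Q)
$$
has rank at least $r$.
\end{lemma}

\begin{proof}
Put $a=h^1(Q)\geq 1$, and let $V'$ be the kernel of $V\longrightarrow Q$.
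The target has dimension at least $-\chi(E^*\otimes Q)=ra$. The cokernel
injects into $H^2(E^*\otimes V')=\Hom(V',E\otimes K)^*$. Now
$\dim\Hom(V',K)=h^2(V')\leq a$. A generic point imposes a nontrivial
condition on this space unless it is zero, so
$\dim\Hom(V',I_Z\otimes K)\leq a-1$ for $Z$ generic over $k'$. Specialize
$E$ over $k'$ to a standard sheaf; for the dual this is done in two steps,
as at the end of the proof of Lemma \ref{lem.generic}. We conclude that
the cokernel has dimension at most $r(a-1)$.
\end{proof}

\section{Semistability over the smooth curves of a surface}\label{s.res}

We keep the notation of Section \ref{s.con}, and set
$$
c\,=\,2\delta\, ,\qquad D\,=\,16c^2(c+1)^2+1\, .
$$
For a vector bundle $E$, the bundle of traceless endomorphisms is denoted
by $\ad(E)$. We treat in turn the curves of large self--intersection, the
curves of small genus, and the remaining ones.

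\begin{proposition}\label{pr.large}
Let $C$ be an effective divisor numerically equivalent to a smooth curve,
with $C^2\geq D$. Then $e(E,C)=0$ for every generic $E\in R_m$, $m\geq 1$.
\end{proposition}

\begin{proof}
Specializing $E$ to a direct sum of generic members of $R_1$, and using
Lemma \ref{lem.extr}(3), we reduce to the case $m=1$. So $E$ has rank two
and $c_2(E)=c$. Note that $C$ is nef.

We first describe the irreducible curves $\Gamma$ with
$C\cdot\Gamma\leq 4c$ that pass through a generic point of $S$. Such a
curve is not defined over $k$, so it moves in an algebraic family, and
$\Gamma^2\geq 0$. By the Hodge index theorem, $\Gamma^2\leq 16c^2/D<1$.
Thus $\Gamma^2=0$, the general members of the family are pairwise
disjoint, and $\Gamma$ is a generic fiber of a fibration of $S$ over a
curve, defined over $k$. In particular, $\Gamma$ is smooth, it has
positive genus because $S$ is not ruled, and it contains at most one point
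of a jointly generic set. Moreover,
\begin{equation}\label{e.two}
C\cdot\Gamma\,\geq\,2\, .
\end{equation}
Indeed, $C\cdot\Gamma>0$ by the Hodge index theorem. If $C\cdot\Gamma=1$,
a smooth curve in the class of $C$ is a section of the fibration, so its
genus is at most $q$. Since $K\cdot C\geq 0$, this gives $C^2\leq 2q-2<D$.

Suppose that $e(E,C)>0$. Take an extremal subsheaf $F$, and put
$Q=E\vert_C/F$ and $B=c_1(Q)$. Since $E\cong E^*$, the sheaf $F^\vee$ is
also a pure quotient of $E\vert_C$, with $d(F^\vee)=d(Q)<0$ and first
Chern class $2C-B$. So we may assume that $B\cdot C\leq C^2$. The kernel
$E'$ of $E\longrightarrow Q$ is locally free, and
\begin{equation}\label{e.ch}
c_1(E')\,=\,-B\, ,\qquad\ch_2(E')\,=\,-c-d(Q)+\tfrac12B\cdot C\, .
\end{equation}
Hence $4c_2(E')-c_1(E')^2=4c+4d(Q)-B\cdot(2C-B)$.

First assume that $4c_2(E')\geq c_1(E')^2$. Then
$B\cdot C\leq B\cdot(2C-B)<4c$ by the Hodge index theorem. The divisors
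$A_i$ of Lemma \ref{lem.spec} therefore satisfy $A_i\cdot C<4c$, and so
$A_i^2\leq 0$. Distinct points of $Z_i\cap A_i$ lie on distinct components
of $A_i$, each of the above type. Thus
$A_i\cdot C\geq 2\,\#(Z_i\cap A_i)$ by Eq. \eqref{e.two}. Now Lemma
\ref{lem.spec} gives $d(Q)\geq 0$, a contradiction.

So $4c_2(E')<c_1(E')^2$. By Bogomolov's theorem \cite{Bo} there is an
exact sequence
$$
0\,\longrightarrow\,\cO_S(-A)\,\longrightarrow\,E'\,\longrightarrow\,
I_W(A'-C)\,\longrightarrow\,0\, ,
$$
where $W$ is a finite subscheme, and $C-A-A'$ has positive square and
positive intersection with ample divisors. In particular,
$(A+A')\cdot C<C^2$. From Eq. \eqref{e.ch} we get
\begin{equation}\label{e.AA}
A\cdot(C-A)+A'\cdot(C-A')\,<\,2c\, .
\end{equation}
The inclusions $E(-C)\subset E'\subset E$ show that $E(A)$ and
$E^*(A')\cong E(A')$ have nonzero sections. Specializing $E$ to a standard
sheaf, we see that each of $A$ and $A'$ is numerically equivalent to an
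effective divisor through a generic point. So $A\cdot C$ and $A'\cdot C$
lie in $[0,\,C^2]$, and both terms in Eq. \eqref{e.AA} are nonnegative by
Eq. \eqref{e.hodge}. These properties are symmetric in $A$ and $A'$, so we
may assume that $A\cdot C\leq C^2/2$. Then Eq. \eqref{e.hodge} and Eq.
\eqref{e.AA} give
$$
A\cdot C\,<\,4c\qquad\text{and}\qquad A^2\,>\,-2c\, .
$$
The effective divisor in the class of $A$ has a component $\Gamma$ of the
type described at the beginning, and $A\cdot\Gamma\geq 0$. If
$A\cdot\Gamma\geq 1$, then $(A+c\Gamma)^2\geq 1$, while
$0\leq(A+c\Gamma)\cdot C\leq 4c(c+1)$. This contradicts the Hodge index
theorem, since $C^2\geq D$. Hence $A\cdot\Gamma=0$.

Let $\Lambda\subset E$ be the saturation of $\cO_S(-A)$. It is a line
bundle with $\Lambda\cdot\Gamma\geq 0$. Let $\Sigma$ be the union of $q+1$
smooth fibers, defined over $k$, of the fibration given by $\Gamma$. By
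Lemma \ref{lem.spec}, $E$ is semistable on each of them. So
$\Lambda\vert_\Sigma$ is a subbundle of $E\vert_\Sigma$ of degree zero on
each component. By Lemma \ref{lem.stable}, the fibers have genus less than
$g_0$. Thus $K+\Sigma$ is small, and $H^2(\ad(E)(-\Sigma))=0$ by Lemma
\ref{lem.generic}(2). Consequently, the composition
\begin{equation}\label{e.sigma}
H^1(S,\,\ad(E))\,\longrightarrow\,H^1(\Sigma,\,\ad(E))\,\longrightarrow\,
H^1(\Sigma,\,\Lambda^*\otimes E)
\end{equation}
is surjective. Each component of $\Sigma$ has positive genus, and on it
$\Lambda^*\otimes E$ has degree zero and a nonzero section. By the
Riemann--Roch theorem, the last space in Eq. \eqref{e.sigma} has dimension
at least $q+1$.

On the other hand, $E$ is generic, and it is a smooth point of the
complete family. By generic smoothness, applied to the map from the locus
of $(E,E/\Lambda)$ to $R_1$, every class in $H^1(\ad(E))$ comes from a
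first order deformation of the pair $\Lambda\subset E$. Its image in
$H^1(S,\,\Lambda^*\otimes E)$ therefore lies in the image of
$H^1(S,\,\Lambda^*\otimes\Lambda)=H^1(\cO_S)$. So the map in Eq.
\eqref{e.sigma} has rank at most $q$. This contradiction proves the
proposition.
\end{proof}

If a smooth curve $C$ is not defined over $k$, then $C^2\geq 0$. For a
smooth curve with $C^2\geq 0$ we have $K\cdot C\geq 0$, and
\begin{equation}\label{e.td}
\td(C/k)\,\leq\,h^0(\cO_C(C))\,\leq\,C^2+1\, .
\end{equation}

\begin{proposition}\label{pr.small}
If $2^m\geq 2g_0$, then a generic $E\in R_m$ is semistable on every smooth
curve $C$ such that $C^2<0$ or the genus $g$ of $C$ is less than $g_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.spec} we may assume that $C$ is not defined over $k$.
Then $0\leq C^2\leq 2g-2$, so $1\leq g<g_0$, and $\td(C/k)\leq 2g-1$ by
Eq. \eqref{e.td}. Suppose that $E\vert_C$ is not semistable. Let $F$ be
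its maximal destabilizing subbundle, of rank $j$, and $Q$ the quotient.
Then $\Hom(F,Q)=0$ and, with $r=2^m$,
$$
h^1(F^*\otimes Q)\,=\,j(r-j)(g-1)+r\deg F\,\geq\,r\, .
$$
As $K$ and $K+C$ are small, $H^2(\ad(E))=H^2(\ad(E)(-C))=0$. So the map
$\omega$ of Lemma \ref{lem.basic}, for the triple $(E,C,Q)$ itself, is
surjective. That lemma gives $r\leq 2g-1$, a contradiction.
\end{proof}

\begin{proposition}\label{pr.middle}
For all sufficiently large $m$, a generic $E\in R_m$ is semistable on
every smooth curve $C$ of genus at least $g_0$ such that $0\leq C^2<D$ and
$K+C$ is nef.
\end{proposition}

\begin{proof}
Call an effective divisor \textit{admissible} if it is a specialization
over $k$ of a curve as in the statement. If $C$ is admissible, then $C$
and $K+C$ are nef, and $\td(C/k)\leq C^2+1\leq D$ by Eq. \eqref{e.td}. If
moreover $C^2=0$ and $C$ is not defined over $k$, then $C$ is generic in
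the one--dimensional locus of a smooth curve, so it is a smooth curve
itself. By Lemma \ref{lem.ideal}, $\cO_C$ is therefore stable for every
admissible $C$ not defined over $k$.

For $E\in R_m$ generic and $C$ admissible, define
$$
\gamma(E,C)\,:=\,\td(C/k)-\td(C/k(E))\,=\,\dim R_m-\td(E/k(C))\, .
$$
This is an integer in $[0,\,D]$. We call $(E,C)$ a \textit{bad pair} of
level $m$ if $e(E,C)>0$. For a bad pair, $\gamma(E,C)\geq 1$ and
$e(E,C)\leq 2^m\delta$ by Lemma \ref{lem.spec}. Let $\lambda_m$ be the
maximum of $e(E,C)/\gamma(E,C)$ over the bad pairs of level $m$, or zero
if there are none.

Fix $l\geq 1$ with $r:=2^l>p_g$. We will show that for all sufficiently
large $m$, every bad pair of level $m$ satisfies
\begin{equation}\label{e.drop}
\frac{e(E,C)}{\gamma(E,C)}\,\leq\,\lambda_l-\frac1{2D}\, .
\end{equation}
Applying this finitely many times, each time with a new $l$, we conclude
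that there are no bad pairs of large level. This implies the proposition.

\medskip
\textit{Step 1: a bound for lengths.} We claim that there is an integer
$\ell$, depending only on $S$ and $l$, which bounds the length of the
semistable sheaf $F^+/F^-$ of Lemma \ref{lem.extr} for every generic
$E\in R_l$ and every admissible $C$ not defined over $k$.

If $C^2=0$, then $C$ is a smooth curve and the length is at most $r$. Let
$C^2>0$. A chain of extremal subsheaves gives quotients $Q$ with
$d(Q)\leq 0$ whose first Chern classes are numerically distinct. By Lemma
\ref{lem.spec}, each of these classes is a sum of $r$ classes $A$ with
$$
0\,\leq\,A\cdot C\,\leq\,C^2\,<\,D\, ,\qquad
A\cdot(C-A)\,\leq\,2r\delta\, .
$$
The projection of such an $A$ to the negative definite space $C^\perp$ has
square $A^2-(A\cdot C)^2/C^2\geq-2r\delta$. Two distinct classes with the
same value of $A\cdot C$ have projections at distance at least one.
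Comparing volumes of balls, we see that there are at most
$D(1+2\sqrt{2r\delta})^{\rho}$ such classes, where $\rho$ is the Picard
number of $S$. This proves the claim.

\medskip
\textit{Step 2: specialization to a direct sum.} Let $(E,C)$ be a bad pair
of level $m>l$. Write $e=e(E,C)$, $\gamma=\gamma(E,C)$ and $N=2^{m-l}$.
Let $Q$ be a quotient of $E\vert_C$ with $d(Q)=-e$. Take a generic point
$(E_1,\ldots,E_N)$ of $R_l^N$. Represent
$$
E_0\,=\,E_1\oplus\cdots\oplus E_N
$$
by a point of $R_m$ defined over $k_1=k(E_1,\ldots,E_N)$. As in Eq.
\eqref{e.ext}, there is a specialization $(E_0,C_0,Q_0)$ of $(E,C,Q)$ with
$\td(C_0/k_1)\geq\td(C/k(E))$. The divisor $C_0$ is admissible, and
$\td(C_0/k)\leq\td(C/k)$. The additivity of transcendence degrees now
gives, for any ordering of the summands,
\begin{multline}\label{e.chain}
\sum_{j=1}^N\Big(\dim R_l-\td\big(E_j/k(C_0,E_1,\ldots,E_{j-1})\big)\Big)\\
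=\,\td(C_0/k)-\td(C_0/k_1)\,\leq\,\gamma\, .
\end{multline}
The $j$--th term is at least $\gamma_j:=\gamma(E_j,C_0)$. Therefore
$$
e\,=\,-d(Q_0)\,\leq\,e(E_0,C_0)\,=\,\sum_{j=1}^Ne(E_j,C_0)\,\leq\,
\lambda_l\sum_{j=1}^N\gamma_j\,\leq\,\lambda_l\gamma\, .
$$
If the first inequality is strict, then $e\leq\lambda_l\gamma-\frac12$,
and Eq. \eqref{e.drop} follows. So assume that $e=e(E_0,C_0)$, that is,
the kernel $F_0$ of $E_0\vert_{C_0}\longrightarrow Q_0$ is extremal. It
remains to show that $N$ is then bounded in terms of $S$ and $l$.

\medskip
\textit{Step 3: the shape of $F_0$.} Order the summands so that
$e(E_1,C_0)>0$ and the indices with $\gamma_j>0$ come first. As
$\gamma_1>0$, the divisor $C_0$ is not defined over $k$, and so
$\cO_{C_0}$ is stable. Let $F_j^\pm\subset E_j\vert_{C_0}$ be the
subsheaves of Lemma \ref{lem.extr}, and put $\Phi_j=F_j^+/F_j^-$. These
sheaves, and the Jordan--H\"older factors of $\Phi_j$, are defined over
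$k(C_0,E_j)$. If $\gamma_j=0$, then $\Phi_j=E_j\vert_{C_0}$, and this
sheaf is stable by Lemma \ref{lem.stable}.

Call $j$ \textit{free} if the $j$--th term in Eq. \eqref{e.chain} is zero.
At most $D$ indices are not free. If $j$ is free, then by Lemma
\ref{lem.stable} the stable sheaf $\Phi_j$ is not a Jordan--H\"older
factor of any $\Phi_i$ with $i<j$. In particular, the sheaves $\Phi_j$ for
free $j$ are pairwise nonisomorphic. Also, every $\Phi_i$ that comes after
a free index is stable, by our choice of the ordering. Let $J$ be the set
of free $j$ such that $\Phi_j$ is not isomorphic to any $\Phi_i$ with $i$
not free. Then $\#J\geq N-2D$, and for $j\in J$ the sheaf $\Phi_j$ occurs
exactly once as a Jordan--H\"older factor of $\bigoplus_i\Phi_i$.

It follows that the subobject $F_0/\bigoplus_iF_i^-$ of
$\bigoplus_i\Phi_i$ is the direct sum of a subobject of
$\bigoplus_{i\notin J}\Phi_i$ and of the $\Phi_j$ for $j$ in some subset
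$J'\subset J$. By Lemma \ref{lem.extr}(2) and Step 1,
\begin{equation}\label{e.hom}
\dim\Hom(F_0,Q_0)\,\leq\,(2D\ell)^2\, .
\end{equation}

\medskip
\textit{Step 4: the rank of $\omega$.} Put $Q_1=E_1\vert_{C_0}/F_1^+$. We
have surjections
$$
E_1\,\longrightarrow\,Q_1\qquad\text{and}\qquad
E_1^*\,\longrightarrow\,(F_1^-)^\vee
$$
defined over $k'=k(C_0,E_1)$. By Lemma \ref{lem.extr}(4) neither target
has nonzero sections. Both targets have $d=-e(E_1,C_0)<0$, so their Euler
characteristics are negative, because $K+C_0$ is nef. In view of Lemma
\ref{lem.generic}(3), both surjections satisfy the hypotheses of Lemma
\ref{lem.rank}. Each $E_j$ with $j\in J$ is generic over $k'$.

For $j\in J'$, the maps $E_j\vert_{C_0}\longrightarrow F_0$ and
$Q_0\longrightarrow Q_1$ induce
$$
\Ext^1_{C_0}(F_0,Q_0)\,\longrightarrow\,H^1(E_j^*\otimes Q_1)\, .
$$
The composition of this map with $\omega$ depends only on the block
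$H^1(E_j^*\otimes E_1)$ of $\Ext^1(E_0,E_0)_0$, and it has rank at least
$r$ by Lemma \ref{lem.rank}. For $j\in J\setminus J'$, the maps
$F_1^-\longrightarrow F_0$ and $Q_0\longrightarrow E_j\vert_{C_0}$ induce
$$
\Ext^1_{C_0}(F_0,Q_0)\,\longrightarrow\,
\Ext^1_{C_0}(F_1^-,E_j\vert_{C_0})\, .
$$
The composition with $\omega$ depends only on the block
$H^1(E_j\otimes E_1^*)$. On that block it is the natural map to the
subspace $H^1(E_j\otimes(F_1^-)^\vee)$ of the target, so it too has rank
at least $r$. All these blocks are distinct. Hence
$\rank(\omega)\geq r(N-2D)$.

By Lemma \ref{lem.generic} and Serre duality,
$\dim\Ext^2(E_0,E_0)=Np_g$. Thus Lemma \ref{lem.basic} and Eq.
\eqref{e.hom} give
$$
r(N-2D)\,\leq\,D+(2D\ell)^2+Np_g\, .
$$
Since $r>p_g$, this bounds $N$ in terms of $S$ and $l$. So Eq.
\eqref{e.drop} holds for all large $m$, and the proposition is proved.
\end{proof}

\section{Criterion for principal bundles over surfaces}\label{s.surf}

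\begin{theorem}\label{thm.class}
Let $M$ be a connected complex projective manifold.
\begin{enumerate}
\item If $M$ is not a surface of nonnegative Kodaira dimension, then a
principal $G$--bundle over $M$ satisfies \eqref{star} if and only if it is
semistable on every smooth curve in $M$.
\item If $M$ is a surface of nonnegative Kodaira dimension, then for all
sufficiently large $m$ there is a vector bundle $E$ over $M$ of rank
$2^m$, with trivial determinant and $c_2(E)>0$, which is stable for every
polarization and semistable on every smooth curve in $M$. The associated
${\rm SL}(2^m,{\mathbb C})$--bundle does not satisfy \eqref{star}.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) is obvious if $\dim M\leq 1$, and it is part of Theorem
\ref{thm.high} if $\dim M\geq 3$. So let $M$ be a birationally ruled
surface. One implication is contained in \cite[Theorem 4.3]{BB1}. For the
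other, assume that $E_G$ is semistable on every smooth curve. Restricting
to general members of $|\xi|$, we see that $V=\ad(E_G)$, and hence $E_G$,
is semistable. Moreover, $V$ is trivial on every smooth rational curve.

If $M={\mathbb P}^2$, then $V$ is trivial on all lines, so it is trivial
\cite[Chapter I, Theorem 3.2.1]{OSS}. Otherwise $M$ is obtained by
successive blow--ups from a ${\mathbb P}^1$--bundle over a curve $B$, and
at each stage all components of the fibers over $B$ are smooth rational
curves. A vector bundle trivial on the exceptional curve of a blow--up
descends, by the theorem on formal functions. A vector bundle trivial on
all fibers of a ${\mathbb P}^1$--bundle descends to the base. So $V$ is
pulled back from $B$, and $c_2(V)=0$. This proves (1).

To prove (2), let $M\longrightarrow S_0$ be the morphism to the minimal
model, and choose $k$ over which it is defined. This morphism factors
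birationally through only finitely many smooth surfaces $S$, and all of
them are defined over $k$. Construct the families $R_m$ on $S_0$. Take $m$
so large that Propositions \ref{pr.small} and \ref{pr.middle} apply on
each $S$. Let $E$ be a generic member of $R_m$, pulled back to $M$. It is
locally free with trivial determinant, and $c_2(E)=2^m\delta$. By Lemma
\ref{lem.stable}, it is stable on a smooth curve in a large multiple of
any ample class. So it is stable for every polarization.

Let $C\subset M$ be a smooth curve. If $C^2<0$, then $E\vert_C$ is
semistable by Proposition \ref{pr.small}. If $C^2\geq 0$, contract
$(-1)$--curves disjoint from $C$ as long as there are any. We arrive at
one of the surfaces $S$, without changing $C$ or $E\vert_C$. On $S$ the
divisor $K+C$ is nef. Indeed, an irreducible curve $\Gamma$ with
$(K+C)\cdot\Gamma<0$ would have $K\cdot\Gamma<0$, so it would be a
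$(-1)$--curve, and then $C\cdot\Gamma=0$. Therefore one of Propositions
\ref{pr.large}, \ref{pr.small} and \ref{pr.middle} applies to $C$, and
$E\vert_C$ is semistable. Finally,
$c_2(\ad(E))=2^{m+1}c_2(E)\neq 0$, so \eqref{star} fails.
\end{proof}

\begin{remark}\label{rem.K3}
{\rm The constant $D$ depends only on $p$ and $q$, so it is the same for
all K3 surfaces. Let $M$ be a K3 surface whose Picard group is generated
by an ample class of square at least $D$. By Proposition \ref{pr.large}, a
generic $E\in R_1$ is semistable on every smooth curve in $M$. Let $E_G$
be the $G$--bundle induced from $E$ by a nontrivial homomorphism
${\rm SL}(2,{\mathbb C})\longrightarrow G$. Then $\ad(E_G)$ is a direct
sum of symmetric powers of $E$, not all trivial. So $E_G$ is semistable on
every smooth curve, while $c_2(\ad(E_G))$ is a positive multiple of
$c_2(E)$. Hence the hypothesis $\dim M\geq 3$ in Theorem \ref{thm.A} is
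needed for each individual group $G$.}
\end{remark}

\end{document}
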